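\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{\sc Singularities, Elliptic Genera and Umbral Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathieu moonshine was discovered in the elliptic genus of a K3 surface. We identify geometric objects that play the same role for eighteen of the other twenty-two cases of umbral moonshine. They are the quasi-homogeneous isolated singularities of degree $h$ and central charge $3+6/h$, a class that includes Arnold's exceptional singularities and the cones over smooth plane quartics and cubic threefolds. We prove that the multiplicities of massive $N=2$ characters in the elliptic genus of any such singularity form an optimal mock modular form, whose shadow is determined by the monodromy. Twice this form is the umbral form of a Niemeier root system, except for six weight systems which we also account for. We then determine which automorphisms preserve optimality, and deduce that every automorphism of the Klein cubic threefold, and of the Klein quartic curve, gives rise to a McKay--Thompson series of umbral moonshine.
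\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%----------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%----------------------------------------------------------------

Eguchi--Ooguri--Tachikawa \cite{EOT} expanded the elliptic genus of a K3 surface in superconformal characters, and recognized dimensions of representations of $M_{24}$ among the multiplicities of the massive ones. Cheng--Duncan--Harvey \cite{UM,MUM} then found that this is one of twenty-three cases of {\em umbral moonshine}. To each Niemeier root system $X$ they attach a finite group $G^X$, and to each $g\in G^X$ a vector-valued mock modular form $H^X_g$. The K3 case is $X=A_1^{24}$. The predicted $G^X$-modules exist \cite{Gan,DGO}, and several have been realized using vertex algebras \cite{DH,DO,CDhalf,ACH}.

The twenty-two newer cases lack the feature with which the subject began. Their forms $H^X=H^X_e$ are not extracted from geometry. They are singled out by prescribing a shadow and imposing a growth condition called {\em optimality}. Cheng--Harrison \cite{CH} showed that each $H^X$ occurs in a decomposition of the K3 elliptic genus, but the components of $H^X$ are summed together there, and the same genus serves for all $X$. The purpose of this paper is to find, for a given $X$, an object whose own elliptic genus has $H^X$ as its generating function of massive multiplicities, and to explain why optimality then holds.

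To motivate our approach we recall that Duncan--O'Desky \cite{DO} constructed modules by exploiting product formulas for certain meromorphic Jacobi forms of weight one, whose finite parts are the $H^X_g$. Their forms have poles only at $2$-torsion points, and product formulas are available for just a few $X$. We instead allow poles at $h$-torsion points, where $h$ is the Coxeter number of $X$. Product formulas then become the rule, and they have a geometric meaning.

Let $W$ be a quasi-homogeneous polynomial of degree $h$, in variables of weights $w_1,\dots,w_n$, with an isolated singularity. Witten \cite{Wit} attached to $W$ an $N=2$ superconformal algebra of central charge $c=3\sum_i(1-2w_i/h)$, and an elliptic genus $Z^W$. We say that $W$ is of {\em Fuchsian type} if $c=3+6/h$. Note that $h=2$ gives the central charge of K3. For $W$ of Fuchsian type the expansion of $Z^W$ in superconformal characters takes the form
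\begin{gather}\label{eqn:intro}
Z^W(\tau,z)=\prod_{i=1}^n\frac{\theta_1(\tau,(h-w_i)z)}{\theta_1(\tau,w_iz)}
=\frac{\theta_1(\tau,hz)}{i\eta(\tau)^3}\Big(\psi^P(\tau,z)+\sum_{r\bmod 2h}H^W_r(\tau)\theta_{h,r}(\tau,z)\Big).
\end{gather}
Here $\psi^P$ is an explicit combination of Appell--Lerch sums, and the $H^W_r$ count massive characters.

In this work we prove that $H^W$ is always an optimal mock modular form, and we compute its shadow from the Frame shape $\pi$ of the monodromy of $W$ (see Theorem \ref{thm:optimal}). Optimality is thereby reduced to an inequality for the Newton polyhedron of $W$. We go on to show (see Theorem \ref{thm:umbral}) that
\begin{gather}\label{eqn:intro-main}
H^X=2H^W
\end{gather}
whenever $\pi\pi^*$ is the Frame shape of a Coxeter element of $X$, where $\pi^*$ is the Saito dual of $\pi$. This holds for twenty-seven of the thirty-three weight systems of Fuchsian type, and it produces eighteen Niemeier root systems. For example, cubic threefolds give $A_2^{12}$, plane quartics give $A_3^8$, cubic surfaces give $D_4^6$, and Arnold's singularity $S_{12}$ gives $A_{12}^2$. The other six weight systems give non-umbral optimal forms from the classification of Cheng--Duncan \cite{CDopt}.

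Symmetries of $W$ lead to twined versions of (\ref{eqn:intro}). We characterize the symmetries for which these remain optimal by a condition on eigenvalues (see Theorem \ref{thm:age}), and we identify the resulting functions with umbral McKay--Thompson series (see Theorem \ref{thm:twine}). This applies to all of $L_2(11)$ acting on the Klein cubic threefold, and to all of $L_2(7)$ acting on the Klein quartic (see Corollary \ref{cor:klein}).

Two earlier observations are close to ours. Saito \cite{Sai2} noticed that $\pi\pi^*$ is the Frame shape of an automorphism of the Leech lattice for Arnold's exceptional singularities. Ebeling \cite{Ebe1,Ebe2} extended this to Fuchsian singularities, and pointed out that Coxeter elements of Niemeier root systems occur. So the matching of Frame shapes is theirs, and (\ref{eqn:intro-main}) shows that it reflects an equality of mock modular forms. Cheng--Ferrari--Harrison--Paquette \cite{CFHP} observed that some twining genera of cubic and quartic Landau--Ginzburg orbifolds with $c=6$ agree with the K3 genera that \cite{CH} attaches to $A_2^{12}$, $A_3^8$ and $D_4^6$. Our theorems recover the vector-valued forms themselves. We also mention that Eguchi--Hikami \cite{EH} met $L_2(11)$ in the $N=2$ decomposition of a different Jacobi form.

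Our results have the same limitations as the K3 picture. The multiplicities are supertraces, and the symmetries of a singularity account for only part of $G^X$, so we do not construct the umbral moonshine modules. Also, $E_6^4$, $E_8^3$, $A_{24}$ and $D_{24}$ do not arise from any singularity of Fuchsian type.

The article is organized as follows. In \S\ref{sec:va} we discuss singularities, and the super vertex algebras that define their elliptic genera. In \S\ref{sec:jf} we collect what we need about meromorphic Jacobi forms and umbral moonshine. The main results are stated and proved in \S\ref{sec:moon}. The weight systems are tabulated in \S\ref{sec:tab}, and the automorphisms that we use are tabulated in \S\ref{sec:aut}.

%----------------------------------------------------------------
\section{Singularities and Super Vertex Algebras}\label{sec:va}
%----------------------------------------------------------------

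Throughout we write $\ex(x):=e^{2\pi ix}$, $q^x:=\ex(x\tau)$ and $y^x:=\ex(xz)$, for $\tau$ in the upper half-plane $\HH$ and $z\in\CC$. We use the functions $\eta(\tau):=q^{1/24}\prod_{k>0}(1-q^k)$ and
\begin{gather*}
\theta_1(\tau,z):=iq^{\frac18}y^{-\frac12}\prod_{k>0}(1-yq^{k-1})(1-y^{-1}q^k)(1-q^k),\qquad
\theta_{h,r}(\tau,z):=\sum_{j\equiv r\bmod 2h}q^{\frac{j^2}{4h}}y^j.
\end{gather*}
Recall that $\theta_1$ is odd in $z$, that $\partial_z\theta_1(\tau,0)=2\pi\eta(\tau)^3$, and that for $a,b\in\ZZ$ we have
\begin{gather}\label{eqn:quasi}
\theta_1(\tau,z+a\tau+b)=(-1)^{a+b}q^{-\frac{a^2}2}y^{-a}\theta_1(\tau,z).
\end{gather}

\subsection{Weight Systems}

Let $W\in\CC[x_1,\dots,x_n]$ be quasi-homogeneous of degree $h$ for positive integer weights $w_i\leq h/2$, and suppose that the origin is its only critical point. Let $I\subset\{1,\dots,n\}$. The restrictions of the partial derivatives of $W$ to the coordinate subspace $\CC^I$ have the origin as their only common zero, so at least $|I|$ of them are non-zero. That is,
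\begin{itemize}
\item[$(*)$] there are at least $|I|$ indices $j$ such that $W$ contains a monomial $x_j\prod_{i\in I}x_i^{e_i}$.
\end{itemize}
The next lemma is a known property of minimal exponents. We include an elementary proof, as it is the source of optimality.

\begin{lemma}\label{lem:newton}
Suppose that $v\in\RR^n$ satisfies $\sum_ie_iv_i\geq1$ for every monomial $\prod_i x_i^{e_i}$ of $W$. Then $\sum_iv_i\geq\sum_iw_i/h$.
\end{lemma}

\begin{proof}
Set $\xi_i:=v_i-w_i/h$, so that $\sum_ie_i\xi_i\geq0$ for every monomial of $W$. Number the variables so that $\xi_1,\dots,\xi_m$ are the negative $\xi_i$, and $|\xi_1|/w_1\geq\dots\geq|\xi_m|/w_m$. Let $l\leq m$, and apply $(*)$ to $I=\{1,\dots,l\}$. Each of the resulting indices $j$ satisfies
\begin{gather*}
\xi_j\geq\sum_{i\leq l}e_i|\xi_i|\geq\frac{|\xi_l|}{w_l}\sum_{i\leq l}e_iw_i=\frac{|\xi_l|}{w_l}(h-w_j)\geq|\xi_l|.
\end{gather*}
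There are at least $l$ such indices, so we may successively choose distinct $j(1),\dots,j(m)$ with $\xi_{j(l)}\geq|\xi_l|$. Hence $\sum_i\xi_i\geq0$.
\end{proof}

From now on we assume that $W$ is of Fuchsian type, meaning that $\sum_i(h-2w_i)=h+2$. (For $n=3$ these are the Fuchsian hypersurface singularities, cf. \cite{Ebe2}.) Then $h\geq3$, and $(n-1)h$ is even. If $n$ is even we add to $W$ the square of a new variable of weight $h/2$, which does not change the elliptic genus. So we may and do assume that
\begin{gather}\label{eqn:fuchs}
n\text{ is odd},\qquad\sum_iw_i=\tfrac12(n-1)h-1.
\end{gather}

\begin{proposition}\label{prop:list}
Up to adding or removing pairs of variables of weight $h/2$, the weight systems of Fuchsian type are the thirty-three in Table \ref{tab:weights}.
\end{proposition}

\begin{proof}
Each of these occurs, as the polynomials in the table show. Conversely, let $W$ be of Fuchsian type and let $I$ index the variables of weight $h/2$. On $\CC^I$ only the partial derivatives indexed by $I$ can be non-zero, so $W$ restricts to a non-degenerate quadratic form there. By completing the square we can write $W$ as the sum of this form and a polynomial $W_0$ in the remaining $m$ variables. Every monomial of $W_0$ has at least three factors. Lemma \ref{lem:newton} applied to $W_0$ with $v_i=1/3$ therefore gives $1+2/h\geq m/3$.

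If $m\geq5$ then $h=3$, $m=5$ and all the weights are $1$. If $m=4$ then $h\leq6$, and $h$ is even because $n$ is odd. In this case $\sum_i(h-2w_i)=h+2$ forces $h=6$, with the four weights all equal to $2$. If $m\leq3$ we may take $n=3$, so that $w_1+w_2+w_3-h=-1$. The weight systems of isolated singularities that satisfy this equation were classified by Saito \cite{Sai1}. They are the remaining thirty-one in the table.
\end{proof}

The monodromy $\sigma$ of $W$ has characteristic polynomial $\prod_{k|h}(x^k-1)^{\nu_k}$ for some integers $\nu_k$, and its {\em Frame shape} is the formal product $\pi:=\prod_{k|h}k^{\nu_k}$. According to Milnor--Orlik \cite{MO} we have, for $b|h$,
\begin{gather}\label{eqn:MO}
\sum_{k|b}k\nu_k=\tr\sigma^b=-\prod_{i:\;h|bw_i}\Big(1-\frac h{w_i}\Big),
\end{gather}
and this determines $\pi$. The {\em Saito dual} \cite{Sai2} of $\pi$ is $\pi^*:=\prod_{k|h}(h/k)^{-\nu_k}$.

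\subsection{Elliptic Genera}

Let $U$ be the span of the $x_i$. By a {\em symplectic automorphism} of $W$ we mean an element $g\in\SL(U)$ of finite order $N$ that preserves the weights and fixes $W$. Given $g$ we choose the coordinates so that $gx_i=\lambda_ix_i$, and we write $\lambda_i=\ex(t_i)$ where $t_i\in\frac1N\ZZ$ and $\sum_it_i=0$.

Consider the tensor product of the Clifford module and Weyl module super vertex algebras attached to $U\oplus U^*$ (cf. \S2 of \cite{DO}). As a graded space, its canonically twisted module is the free supercommutative algebra on the following generators. The even ones are copies of $U$ in degrees $k\geq0$ and of $U^*$ in degrees $k>0$, with charges $w_i$ and $-w_i$ respectively. The odd ones are copies of $U^*$ in degrees $k\geq0$ and of $U$ in degrees $k>0$, with charges $h-w_i$ and $w_i-h$ respectively. Give the ground state charge $-1-h/2$, and record degree and charge by $q$ and $y$. Then the graded supertrace of $g$ is the expansion of
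\begin{gather}\label{eqn:Zg}
\begin{split}
Z^W_g(\tau,z)&:=y^{-1-\frac h2}\prod_{i=1}^n\prod_{k>0}
\frac{(1-\lambda_i^{-1}y^{h-w_i}q^{k-1})(1-\lambda_iy^{w_i-h}q^k)}{(1-\lambda_iy^{w_i}q^{k-1})(1-\lambda_i^{-1}y^{-w_i}q^k)}\\
&\phantom{:}=\prod_{i=1}^n\frac{\theta_1(\tau,(h-w_i)z-t_i)}{\theta_1(\tau,w_iz+t_i)}.
\end{split}
\end{gather}
This is the {\em twined elliptic genus} of $W$ \cite{Wit,KYY}. We omit the subscript when $g$ is the identity.

\begin{lemma}\label{lem:hol}
The function $Z^W_g$ is holomorphic on $\HH\times\CC$.
\end{lemma}

\begin{proof}
Fix $\tau$ and $z_0$. The denominator in the second line of (\ref{eqn:Zg}) vanishes to order $|I|$ at $z_0$, where $I$ is the set of $i$ such that $w_iz_0+t_i\in\ZZ\tau+\ZZ$. A monomial as in $(*)$ has degree $h$ and is fixed by $g$. So for each $j$ supplied by $(*)$ we have $(h-w_j)z_0-t_j\equiv\sum_{i\in I}e_i(w_iz_0+t_i)\equiv0$ modulo $\ZZ\tau+\ZZ$. Thus the numerator vanishes to order at least $|I|$.
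\end{proof}

The polynomial $W$ defines a differential on the twisted module, and the cohomology carries an action of the $N=2$ algebra with $c=3+6/h$ that commutes with $g$ \cite{Wit}. At this central charge the massive characters, summed over spectral flow by multiples of $h$, are the functions $\theta_{h,r}(\tau,z)\theta_1(\tau,hz)/i\eta(\tau)^3$, up to sign and a power of $q$ (cf. \cite{ES}). These facts justify our terminology, but the proofs will use only (\ref{eqn:Zg}). They lead us to study
\begin{gather}\label{eqn:psi}
\psi_g(\tau,z):=\frac{i\eta(\tau)^3}{\theta_1(\tau,hz)}Z^W_g(\tau,z).
\end{gather}

%----------------------------------------------------------------
\section{Meromorphic Jacobi Forms}\label{sec:jf}
%----------------------------------------------------------------

In this section we recall the decomposition of a meromorphic Jacobi form into polar and finite parts, following Zwegers \cite{Zwe} and Dabholkar--Murthy--Zagier \cite{DMZ}. We also state the facts about umbral moonshine that we use.

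\subsection{Polar and Finite Parts}

For $\gamma\in\SL_2(\ZZ)$ with bottom row $(c,d)$, and for $p=(\alpha,\beta)\in\RR^2$, define the operators of weight $1$ and index $h$,
\begin{gather*}
(\phi|\gamma)(\tau,z):=\frac1{c\tau+d}\,\ex\Big(\frac{-hcz^2}{c\tau+d}\Big)\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big),\\
(\phi|[p])(\tau,z):=\ex\big(h(\alpha^2\tau+2\alpha z+\alpha\beta)\big)\phi(\tau,z+\alpha\tau+\beta).
\end{gather*}
They satisfy $\phi|[p]|\gamma=\phi|\gamma|[p\gamma]$ and $\phi|[p']|[p]=\ex(h(\alpha'\beta-\alpha\beta'))\phi|[p+p']$. Call $\phi$ {\em elliptic} if it is fixed by $[p]$ for all $p\in\ZZ^2$. If $\phi$ is elliptic then $\phi|[p]$ is well defined and elliptic for $p$ in $T:=(\frac1h\ZZ/\ZZ)^2$, and we set
\begin{gather*}
\res_p\phi:=2\pi i\operatorname{Res}_{z=0}\phi|[p].
\end{gather*}
Let $\cE$ be the space of elliptic meromorphic functions on $\HH\times\CC$ whose poles are simple and lie at $z\in\frac1h(\ZZ\tau+\ZZ)$, and whose residues $\res_p\phi$ are independent of $\tau$. This space is stable under $\SL_2(\ZZ)$, and $\res_{p\gamma}(\phi|\gamma)=\res_p\phi$ for $\phi\in\cE$.

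The Appell--Lerch sum
\begin{gather*}
P(\tau,z):=\frac12\sum_{k\in\ZZ}q^{hk^2}y^{2hk}\frac{1+yq^k}{1-yq^k}
\end{gather*}
belongs to $\cE$. It satisfies $\res_0P=-1$, and its other residues vanish. By Chapter 3 of \cite{Zwe} the function $\widehat P:=P-\sum_{r\bmod 2h}R_r\theta_{h,r}$ is fixed by $\SL_2(\ZZ)$, where
\begin{gather*}
R_r(\tau):=\frac12\sum_{j\equiv r\bmod 2h}\sgn(j)\erfc\big(|j|\sqrt{\pi\Im(\tau)/h}\big)q^{-\frac{j^2}{4h}}.
\end{gather*}
Up to a non-zero constant that depends only on $h$, this is the non-holomorphic Eichler integral of $S_r:=\sum_{j\equiv r\bmod 2h}jq^{j^2/4h}$. We ignore that constant when speaking of shadows.

For $\phi\in\cE$ define the {\em polar part}, the {\em finite part} and the {\em completed finite part} by
\begin{gather*}
\phi^P:=-\sum_{p\in T}(\res_p\phi)P|[-p],\qquad\phi^F:=\phi-\phi^P,\qquad
\widehat\phi^F:=\phi+\sum_{p\in T}(\res_p\phi)\widehat P|[-p].
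\end{gather*}
Then $\phi^F$ is elliptic and holomorphic, so $\phi^F=\sum_{r\bmod 2h}H_r\theta_{h,r}$ for some holomorphic functions $H_r$ on $\HH$, called its {\em theta-coefficients}. The rules above imply that
\begin{gather}\label{eqn:equiv}
\widehat\phi^F|\gamma=\widehat{(\phi|\gamma)}{}^F.
\end{gather}
Also $\theta_{h,r}|[p]=\ex(r\beta+h\alpha\beta)\theta_{h,r+2h\alpha}$ for $p\in T$. So if $\phi$ is fixed by a subgroup of $\SL_2(\ZZ)$ then $\phi^F$ transforms as a mock Jacobi form for that subgroup, and the components of its shadow are combinations of the cusp forms $S_r$. Its behavior at the cusp $\gamma\infty$ is that of $(\phi|\gamma)^F$ at $\infty$.

For $k|h$ the {\em Eichler--Zagier operator} is $\cW(k):=\frac1k\sum_p[p]$, where $p$ runs over the $k$-torsion in $T$. Summing the formula for $\theta_{h,r}|[p]$ gives $\theta_{h,r}|\cW(k)=\sum_{r'}\Omega(k)_{r,r'}\theta_{h,r'}$. Here $\Omega(k)_{r,r'}$ is $1$ if $r+r'\equiv0\bmod2k$ and $r-r'\equiv0\bmod2h/k$, and is $0$ otherwise. To a Frame shape $\pi=\prod_{k|h} k^{\nu_k}$ we attach the matrix
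\begin{gather*}
\Omega_\pi:=\sum_{k|h}\nu_k\Omega(h/k).
\end{gather*}
Since $S_{-r}=-S_r$, the vector $S=(S_r)$ satisfies $\Omega(h/k)S=-\Omega(k)S$. Therefore
\begin{gather}\label{eqn:dual}
\Omega_{\pi^*}S=\Omega_\pi S.
\end{gather}

\subsection{Umbral Forms}\label{sec:jf:um}

A mock Jacobi form $\sum_rH_r\theta_{h,r}$ of weight $1$ for $\Gamma_0(N)$ is called {\em optimal} if $H_r=O(q^{-1/4h})$ at $\infty$ for all $r$, and the $H_r$ are bounded at all other cusps. We apply the same word to $H=(H_r)$.

Let $X$ be a Niemeier root system with Coxeter number $h$. To each irreducible component of $X$ attach a set $D$ of divisors of $h$, namely $\{1\}$ for type $A$, $\{1,h/2\}$ for type $D$, and $\{1,4,6\}$, $\{1,6,9\}$ and $\{1,6,10,15\}$ for $E_6$, $E_7$ and $E_8$. A Coxeter element of the component has Frame shape $\prod_{k\in D}(h/k)^1k^{-1}$, and we write $\pi^X$ for the product of these over all components. Let $\Omega^X$ be the sum of the matrices $\sum_{k\in D}\Omega(k)$ over all components. Then
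\begin{gather}\label{eqn:OmX}
\Omega_{\pi^X}S=2\Omega^XS.
\end{gather}
We use the following results.
\begin{itemize}
\item[(U1)] The form $H^X$ is optimal for $\SL_2(\ZZ)$. Its shadow is $\Omega^XS$, and $H^X_1=-2q^{-1/4h}+O(1)$ \cite{MUM}.
\item[(U2)] An optimal form for $\SL_2(\ZZ)$ with vanishing shadow is zero (Theorem 9.7 of \cite{DMZ}, cf. Corollary 4.2 of \cite{MUM}).
\item[(U3)] For $g'\in G^X$ the form $H^X_{g'}$ is optimal for $\Gamma_0(n_{g'})$, for a specified level $n_{g'}$ and multiplier system. If $X$ has a component of type $A$ then its only polar terms are $\mp2q^{-1/4h}$, in the components $r=\pm1$ \cite{MUM,DGO,CDH1}.
\item[(U4)] A mock Jacobi form with the weight, index, level and multiplier system of $\sum_rH^X_{g',r}\theta_{h,r}$ is zero if its shadow is cuspidal and its theta-coefficients are bounded at all cusps. This is Theorem 3.1 of \cite{CDH1}, together with the proof of Corollary 3.2 there. The case that $X=A_8^3$ and $3$ divides the order of $g'$ is excluded.
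\end{itemize}

%----------------------------------------------------------------
\section{Moonshine from Singularities}\label{sec:moon}
%----------------------------------------------------------------

In this section $W$ is of Fuchsian type, $g$ is a symplectic automorphism of $W$ of order $N$, and $\psi_g$ is as in (\ref{eqn:psi}).

\subsection{Residues}

\begin{proposition}\label{prop:res}
The function $\psi_g$ belongs to $\cE$, and $\psi_g|\gamma=\psi_{g^d}$ for $\gamma\in\Gamma_0(N)$ with bottom row $(c,d)$. When $g$ is the identity we have
\begin{gather}\label{eqn:polar}
\psi^P=\sum_{k|h}\nu_k\,P|\cW(h/k),
\end{gather}
where $\pi=\prod_k k^{\nu_k}$ is the Frame shape of the monodromy of $W$.
\end{proposition}

\begin{proof}
For $u\in\CC^n$ with $\sum_iu_i=0$ set
\begin{gather*}
\Psi(\tau,z,u):=\frac{i\eta(\tau)^3}{\theta_1(\tau,hz)}\prod_i\frac{\theta_1(\tau,(h-w_i)z-u_i)}{\theta_1(\tau,w_iz+u_i)},
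\end{gather*}
so that $\psi_g=\Psi(\tau,z,t)$. By (\ref{eqn:fuchs}) we have
\begin{gather}\label{eqn:quad}
\sum_i\Big(((h-w_i)z-u_i)^2-(w_iz+u_i)^2\Big)-(hz)^2=2hz^2.
\end{gather}
Together with (\ref{eqn:quasi}) and the evenness of $n+1$, this shows that $\Psi$ is elliptic in $z$. Since $\theta_1$ and $\eta^3$ have the same multiplier system, (\ref{eqn:quad}) also gives
\begin{gather}\label{eqn:slash}
(\psi_g|\gamma)(\tau,z)=\Psi(\tau,z,(c\tau+d)t)
\end{gather}
for all $\gamma\in\SL_2(\ZZ)$. If $k_i\in\ZZ$ then replacing $u_i$ with $u_i+k_i\tau$ multiplies the $i$-th factor of $\Psi$ by $y^{hk_i}$. When $N|c$ we may take $k_i=ct_i$, and these sum to zero. Hence $\psi_g|\gamma=\psi_{g^d}$.

By Lemma \ref{lem:hol} the poles of $\psi_g$ are simple, and lie at points $z_0=(a\tau+b)/h$ with $a,b\in\ZZ$. Set $p:=(a/h,b/h)$ and $v_i:=w_iz_0+t_i$. By (\ref{eqn:quasi}) the $i$-th factor in the second line of (\ref{eqn:Zg}) takes the value $(-1)^{a+b+1}q^{-a^2/2}\ex(av_i)\kappa_i$ at $z_0$, where
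\begin{gather*}
\kappa_i:=\lim_{\delta\to0}\frac{\theta_1(\tau,v_i-(h-w_i)\delta)}{\theta_1(\tau,v_i+w_i\delta)}
=\begin{cases}1-h/w_i&\text{if }v_i\in\ZZ\tau+\ZZ,\\1&\text{otherwise.}\end{cases}
\end{gather*}
The residue of $i\eta^3/\theta_1(\tau,hz)$ at $z_0$ is $(-1)^{a+b+1}q^{a^2/2}/2\pi ih$. Also, (\ref{eqn:fuchs}) gives $a\sum_iv_i=\frac12(n-1)a(a\tau+b)-az_0$. Multiplying, we find that $2\pi i\operatorname{Res}_{z_0}\psi_g=\frac1h\ex(-az_0)\prod_i\kappa_i$. The exponential factor in the definition of $[p]$ is $\ex(az_0)$ at $z=0$, so
\begin{gather}\label{eqn:res}
\res_p\psi_g=\frac1h\prod_i\kappa_i.
\end{gather}
This does not depend on $\tau$, so $\psi_g\in\cE$.

Now let $g$ be the identity, and let $m$ be the order of $p$ in $T$. Then $v_i\in\ZZ\tau+\ZZ$ exactly when $m|w_i$. So (\ref{eqn:res}) and (\ref{eqn:MO}) give $\res_p\psi=-\frac1h\sum_{k|(h/m)}k\nu_k$. On the other hand, $\res_p(P|\cW(h/k))$ is $-k/h$ if $m$ divides $h/k$, and is zero otherwise. The two sides of (\ref{eqn:polar}) are combinations of the $P|[p]$ with the same residues, so they are equal.
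\end{proof}

We now define $H^W_g=(H^W_{g,r})$ by requiring that $\psi_g^F=\sum_{r\bmod2h}H^W_{g,r}\theta_{h,r}$. When $g$ is the identity this is the decomposition (\ref{eqn:intro}).

\subsection{Optimality}

For $a\in\RR$ let $\|a\|$ be the distance from $a$ to $\ZZ$. For a linear map $f$ of $U$ with eigenvalues $\ex(a_i)$ set $\|f\|:=\sum_i\|a_i\|$. Let $s$ be the map $x_i\mapsto\ex(w_i/2h)x_i$, which sends $W$ to $-W$.

We measure growth using the order function of Gritsenko--Skoruppa--Zagier \cite{GSZ}. Set $B(a):=\frac12(\frac12-\|a\|)^2$. For $a\in\RR\setminus\ZZ$, the product formula for $\theta_1$ and (\ref{eqn:quasi}) show that
\begin{gather}\label{eqn:B}
|\theta_1(\tau,a\tau+\xi)|\asymp|q|^{B(a)-a^2/2}
\end{gather}
as $\Im(\tau)\to\infty$, uniformly for $\xi\in\RR$. For $c\in\ZZ$ define a continuous function of $x\in\RR$ by
\begin{gather*}
\ord_c(x):=\frac18-B(hx)+\sum_i\big(B(hx-a_i)-B(a_i)\big),\qquad a_i:=w_ix+ct_i.
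\end{gather*}
The function $B$ is even and periodic, with $B(0)=\frac18$, $B(\frac12)=0$ and $B(\frac12-a)-B(a)=\frac12\|a\|-\frac18$. So for $r\in\ZZ$ we have
\begin{gather}\label{eqn:ordval}
\ord_c\Big(-\frac r{2h}\Big)=\begin{cases}0&\text{if $r$ is even,}\\ \frac12\|g^cs^{-r}\|-\frac18(n-1)&\text{if $r$ is odd.}\end{cases}
\end{gather}

\begin{proposition}\label{prop:growth}
Let $\gamma\in\SL_2(\ZZ)$ have bottom row $(c,d)$, and let $H^\gamma_r$ be the theta-coefficients of $(\psi_g|\gamma)^F$. Then $H^\gamma_r=O(|q|^{\min(0,\,\ord_c(-r/2h))})$ as $\Im(\tau)\to\infty$. In particular $H^\gamma_r=O(|q|^{-1/4h})$. If all the $H^\gamma_r$ are bounded then $\ord_c(x)\geq0$ for all $x$.
\end{proposition}

\begin{proof}
Put $\phi:=\psi_g|\gamma$. Call $x\in\RR$ {\em generic} if none of $hx$, $a_i$ and $hx-a_i$ is an integer. For generic $x$ it follows from (\ref{eqn:slash}), (\ref{eqn:B}) and (\ref{eqn:quad}) that
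\begin{gather}\label{eqn:size}
|q^{hx^2}\phi(\tau,x\tau+\xi)|\asymp|q|^{\ord_c(x)}
\end{gather}
uniformly for real $\xi$. For $p=(\alpha,\beta)\in T$ we have
\begin{gather}\label{eqn:Pexp}
(P|[p])(\tau,z)=\sum_{\kappa\in\alpha+\ZZ}C_\kappa\,q^{h\kappa^2}y^{2h\kappa}\frac{1+\ex(\beta)yq^\kappa}{1-\ex(\beta)yq^\kappa}
\end{gather}
for some constants with $|C_\kappa|=\frac12$. After setting $z=x\tau+\xi$ and multiplying by $q^{hx^2}$, the term indexed by $\kappa$ is $O(|q|^{h(x+\kappa)^2})$, since $x+\kappa$ is bounded away from zero. Therefore
\begin{gather}\label{eqn:Pbound}
q^{hx^2}\phi^P(\tau,x\tau+\xi)=O(1).
\end{gather}
Combining (\ref{eqn:size}) and (\ref{eqn:Pbound}) we obtain
\begin{gather*}
H^\gamma_r(\tau)\,q^{h(x+r/2h)^2}=q^{hx^2}\int_0^1\phi^F(\tau,x\tau+\xi)\ex(-r\xi)\,d\xi=O\big(|q|^{\min(0,\,\ord_c(x))}\big).
\end{gather*}
Now $\phi$ is fixed by $\Gamma(N)$, so $H^\gamma_r$ has an expansion in powers of $q^{1/4hN}$. The first claim follows when we let $x$ tend to $-r/2h$ through generic values.

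For the second claim we may assume by (\ref{eqn:ordval}) that $r$ is odd. Then $g^cs^{-r}$ sends $W$ to $-W$. Its eigenvalues are the $\ex(a_i)$ for $x=-r/2h$, so every monomial of $W$ satisfies $\sum_ie_ia_i\equiv\frac12\bmod1$, and hence $\sum_ie_i\|a_i\|\geq\frac12$. Lemma \ref{lem:newton} with $v_i=2\|a_i\|$ now gives
\begin{gather*}
\|g^cs^{-r}\|\geq\sum_i\frac{w_i}{2h}=\frac{n-1}4-\frac1{2h}.
\end{gather*}
By (\ref{eqn:ordval}) this says that $\ord_c(-r/2h)\geq-1/4h$.

Finally, note that $q^{hx^2}\theta_{h,r}(\tau,x\tau+\xi)$ is bounded. So if the $H^\gamma_r$ are bounded then, by (\ref{eqn:Pbound}), so is the left-hand side of (\ref{eqn:size}). This forces $\ord_c(x)\geq0$ for generic $x$, and so for all $x$.
\end{proof}

\begin{lemma}\label{lem:lead}
We have $H^W_{g,\pm1}=\mp q^{-1/4h}+O(1)$.
\end{lemma}

\begin{proof}
Let $q\to0$ with $y$ fixed and generic. By (\ref{eqn:Zg}) the limit of $\psi_g$ is
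\begin{gather*}
\frac{y^{-1}}{1-y^h}\prod_i\frac{1-\lambda_i^{-1}y^{h-w_i}}{1-\lambda_iy^{w_i}}.
\end{gather*}
This is $y^{-1}+O(1)$ as $y\to0$, and is $-y+O(1)$ as $y\to\infty$. By (\ref{eqn:Pexp}) the limit of $\psi^P_g$ is bounded as $y\to0$ and as $y\to\infty$. Since $\psi_g^F$ is holomorphic and invariant under $\tau\mapsto\tau+1$, it is a power series in $q$ with constant term $y^{-1}+C-y$, for some $C\in\CC$. The claim follows by taking the coefficients of $y^{\pm1}$.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $W$ be a singularity of Fuchsian type, with degree $h$ and with monodromy of Frame shape $\pi$. Then $H^W$ is an optimal mock modular form of weight $\frac12$ for $\SL_2(\ZZ)$. Its shadow is $\Omega_\pi S$, and $H^W_1=-q^{-1/4h}+O(1)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:res} the function $\psi$ is fixed by $\SL_2(\ZZ)$, and so by (\ref{eqn:equiv}) the same is true of $\widehat\psi^F$. From (\ref{eqn:polar}) we have $\widehat\psi^F=\sum_r(H^W+\Omega_\pi R)_r\theta_{h,r}$, which identifies the shadow. Optimality is Proposition \ref{prop:growth}, and the leading term is given by Lemma \ref{lem:lead}.
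\end{proof}

\subsection{Niemeier Root Systems}

\begin{theorem}\label{thm:umbral}
Let $W$ be a singularity of Fuchsian type, and find its weight system in Table \ref{tab:weights}. If the last column contains a Niemeier root system $X$ then
\begin{gather*}
H^X=2H^W.
\end{gather*}
The root systems that arise in this way are all those other than $A_1^{24}$, $E_6^4$, $E_8^3$, $A_{24}$ and $D_{24}$. For the remaining six weight systems, $2H^W$ is the optimal form $H^{(\ell)}$ of \cite{CDopt} for the lambency $\ell$ shown in the last column.
\end{theorem}

\begin{proof}
The weight system of $W$ appears in the table by Proposition \ref{prop:list}. The column for $\pi$ is computed from (\ref{eqn:MO}). In each row that names a root system $X$ we find that $\pi\pi^*=\pi^X$. Then (\ref{eqn:dual}) and (\ref{eqn:OmX}) give
\begin{gather*}
2\Omega_\pi S=\Omega_{\pi\pi^*}S=2\Omega^XS.
\end{gather*}
By Theorem \ref{thm:optimal} and (U1), the forms $H^W$ and $H^X$ are therefore optimal with proportional non-zero shadows. By (U2) they are proportional, and a comparison of their polar terms at $r=1$ shows that $H^X=2H^W$.

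Now consider one of the other six rows, with $\ell=h+e,e',\dots$. Each listed $e$ is an exact divisor of $h$. So $\Omega(e)$ is a permutation matrix, and $\Omega(e)\Omega(k)=\Omega(ek/\gcd(e,k)^2)$ for all $k|h$. By inspection, $\pi\pi^*$ is invariant under $k\mapsto ek/\gcd(e,k)^2$. Thus $\Omega(e)$ fixes the shadow of $H^W$, and by (U2) it fixes $H^W$. We also have $H^W_{-r}=-H^W_r$, because $\psi$ and $\psi^P$ are odd in $z$. By Theorem 1.2.1 of \cite{CDopt} the optimal forms with these symmetries, and with shadow of theta type, are the multiples of $H^{(\ell)}$. The normalization $H^{(\ell)}_1=-2q^{-1/4h}+O(1)$ gives $H^{(\ell)}=2H^W$.
\end{proof}

For example, a cubic threefold has $\pi=3^{11}/1$, so $\pi\pi^*=3^{12}/1^{12}$ and $X=A_2^{12}$. The coefficient of $q$ in $\psi$ is
\begin{gather*}
-y^4+10y^2+16y-16y^{-1}-10y^{-2}+y^{-4}.
\end{gather*}
The outer terms come from $\psi^P$, and $10$ and $16$ are dimensions of irreducible representations of $G^X\simeq2.M_{12}$. For a plane quartic the same calculation produces the first massive multiplicities $7$, $8$ and $3$ of $A_3^8$ moonshine.

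Singularities with Saito dual monodromies have the same form $H^W$, by (\ref{eqn:dual}) and (U2). So for each of Arnold's strange dual pairs $W$ and $W^*$ we may write $2H^W$ as $H^W+H^{W^*}$. Note also that in the six non-umbral rows, $W$ is necessarily a sum of two simple singularities in disjoint sets of variables.

\subsection{Automorphisms}

By Proposition \ref{prop:res} the average
\begin{gather*}
\overline H^W_g:=\frac2{\varphi(N)}\sum_{d\in(\ZZ/N\ZZ)^*}H^W_{g^d}
\end{gather*}
defines a mock Jacobi form for $\Gamma_0(N)$ with trivial multiplier system. Say that $g$ is {\em optimal} if $\psi^F_g$ has bounded theta-coefficients at $\gamma\infty$ for every $\gamma\notin\Gamma_0(N)$.

\begin{theorem}\label{thm:age}
A symplectic automorphism $g$ of order $N$ is optimal if and only if
\begin{gather}\label{eqn:age}
\|g^cs^r\|\geq\frac{n-1}4
\end{gather}
for all odd $r$, and all $c$ not divisible by $N$. In that case $\overline H^W_g$ is an optimal form for $\Gamma_0(N)$.
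\end{theorem}

\begin{proof}
The equivalence follows from Proposition \ref{prop:growth} and (\ref{eqn:ordval}), because every integer $c$ is the lower left entry of some element of $\SL_2(\ZZ)$. Condition (\ref{eqn:age}) depends only on the group generated by $g$, so it holds for all the $g^d$ in the average if it holds for $g$. The required bound at $\infty$ is also part of Proposition \ref{prop:growth}.
\end{proof}

\begin{theorem}\label{thm:twine}
Suppose that $W$ corresponds to a Niemeier root system $X$ with a component of type $A$, and let $g$ be an optimal symplectic automorphism of $W$ of order $N$. Let $g'\in G^X$ be an element whose McKay--Thompson series has level $N$ and trivial multiplier system. If $X=A_8^3$ assume that $3$ does not divide the order of $g'$. Then
\begin{gather*}
H^X_{g'}=\overline H^W_g.
\end{gather*}
\end{theorem}

\begin{proof}
We first show that $\ord_0(-r/2h)\geq0$ for odd $r\not\equiv\pm1\bmod2h$. The function $\ord_0$ does not depend on $g$, so we may work with the identity. Let $x$ be generic and close to $-r/2h$. Then $|x+j/2h|>1/2h$ for all $j\equiv\pm1\bmod2h$, and so $q^{hx^2}\theta_{h,\pm1}(\tau,x\tau+\xi)=O(|q|^{1/4h})$. By Theorem \ref{thm:umbral} and (U3), the components $H^W_{\pm1}$ are $O(|q|^{-1/4h})$, and the other components of $H^W$ are bounded. Hence $q^{hx^2}\psi^F(\tau,x\tau+\xi)$ is bounded. By (\ref{eqn:size}) and (\ref{eqn:Pbound}) we have $\ord_0(x)\geq0$, and the assertion follows by continuity.

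Proposition \ref{prop:growth} and Lemma \ref{lem:lead} now show that the only polar terms of $\overline H^W_g$ at $\infty$ are $\mp2q^{-1/4h}$, in the components $r=\pm1$. By (U3) the same is true of $H^X_{g'}$. Both forms are bounded at the other cusps of $\Gamma_0(N)$, by Theorem \ref{thm:age} and (U3), and both have cuspidal shadows. Their difference vanishes by (U4).
\end{proof}

The Klein cubic threefold is defined by $\sum_{i\bmod5}x_i^2x_{i+1}$, and its automorphism group is $L_2(11)$ \cite{Adl}. The Klein quartic is defined by $\sum_{i\bmod3}x_i^3x_{i+1}$, and its automorphism group is $L_2(7)$. In both cases the group acts irreducibly on $U$. Being perfect, it acts by symplectic automorphisms.

\begin{corollary}\label{cor:klein}
For each row of Table \ref{tab:aut} we have
\begin{gather*}
H^X_{g'}=H^W_g+H^W_{g^{-1}}.
\end{gather*}
In particular, every automorphism of the Klein cubic threefold gives rise to a McKay--Thompson series of $2.M_{12}$, and every automorphism of the Klein quartic gives rise to a McKay--Thompson series of $2.\mathrm{AGL}_3(2)$.
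\end{corollary}

\begin{proof}
The eigenvalues in the first nine rows are read from the character tables of $L_2(11)$ and $L_2(7)$. Up to inversion they account for all the non-identity elements, and the identity is covered by Theorem \ref{thm:umbral}. In the last three rows $g$ is diagonal in the given coordinates, and evidently fixes $W$.

Every non-identity power of a listed element has the eigenvalues of a listed element for the same $W$, or of its inverse. Since $\|g^{-1}s^r\|=\|gs^{-r}\|$, it suffices to check (\ref{eqn:age}) for $c=1$ in each row. The minimum of $\|gs^r\|$ over odd $r$ is displayed in the table. It exceeds $1$ when $n=5$, and exceeds $\frac12$ when $n=3$. For instance, for the element of order $11$, the values of $\|gs^r\|$ at $r=1,3,5$ are $\frac{103}{66}$, $\frac{75}{66}$ and $\frac{67}{66}$. So every listed $g$ is optimal.

Each generator of $\langle g\rangle$ has the eigenvalues of $g$ or $g^{-1}$, so $\overline H^W_g=H^W_g+H^W_{g^{-1}}$. According to \cite{UM,MUM}, each listed class $[g']$ has level $N$ and trivial multiplier system. The result now follows from Theorem \ref{thm:twine}.
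\end{proof}

\subsection{K3 Surfaces}

We close with a remark on the relation to \cite{CH}. If $W$ is of Fuchsian type then $W+x_0^h$ has central charge $6$, and for $n=3$ it defines a K3 surface in weighted projective space. The orbifold formula of Kawai--Yamada--Yang \cite{KYY} expresses the K3 elliptic genus as
\begin{gather*}
\frac1h\sum_{a,b\bmod h}q^{a^2}y^{2a}\,Y\Big(\tau,\frac{z+a\tau+b}h\Big),\qquad
Y(\tau,z):=\frac{\theta_1(\tau,(h-1)z)}{\theta_1(\tau,z)}Z^W(\tau,z).
\end{gather*}
Substitute (\ref{eqn:intro}) for $Z^W$. By Theorem \ref{thm:umbral} the massive characters contribute the same sum, with $\frac1{2h}$ in place of $\frac1h$, and with
\begin{gather*}
\frac{\theta_1(\tau,hz)\theta_1(\tau,(h-1)z)}{i\eta(\tau)^3\theta_1(\tau,z)}\sum_{r\bmod2h}H^X_r(\tau)\theta_{h,r}(\tau,z)
\end{gather*}
in place of $Y$. Up to conventions this is the umbral term in the decomposition of Cheng--Harrison. In the eighteen cases at hand, it therefore comes from presenting a K3 theory as an orbifold of the product of the singularity $W$ with a minimal model.

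\clearpage
\appendix

%----------------------------------------------------------------
\section{Weight Systems}\label{sec:tab}
%----------------------------------------------------------------

Here we list the weight systems of Fuchsian type, with a sample polynomial for each. In the tables we write $x,y,z$ for $x_1,x_2,x_3$, and everything that follows a slash is in the denominator. A dagger marks the fourteen exceptional singularities of Arnold.

\begin{table}[ht]
\centering
\caption{Singularities of Fuchsian type}\label{tab:weights}
\smallskip
\footnotesize
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{rlllll}\toprule
$h$&Weights&$W$&$\pi$&$\pi\pi^*$&$X$ or $\ell$\\\midrule
3&$1,1,1,1,1$&$x_1^3+\dots+x_5^3$&$3^{11}/1$&$3^{12}/1^{12}$&$A_2^{12}$\\
4&$1,1,1$&$x^4+y^4+z^4$&$4^7/1$&$4^8/1^8$&$A_3^8$\\
5&$1,1,2$&$x^5+y^5+xz^2$&$5^5/1$&$5^6/1^6$&$A_4^6$\\
6&$1,1,3$&$x^6+y^6+z^2$&$2{\cdot}6^4/1$&$2{\cdot}6^5/1^53$&$A_5^4D_4$\\
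6&$1,2,2$&$x^6+y^3+z^3$&$6^4/1{\cdot}3$&$2{\cdot}6^5/1^53$&$A_5^4D_4$\\
6&$2,2,2,2,3$&$x_1^3+\dots+x_4^3+x_5^2$&$2{\cdot}6^5/1{\cdot}3^5$&$2^66^6/1^63^6$&$D_4^6$\\
7&$1,2,3$&$x^5y+y^2z+z^2x$&$7^3/1$&$7^4/1^4$&$A_6^4$\\
8&$1,2,4$&$x^8+y^4+z^2$&$2{\cdot}8^3/1{\cdot}4$&$2^28^4/1^44^2$&$A_7^2D_5^2$\\
8&$2,2,3$&$x^4+y^4+xz^2$&$8^3/1{\cdot}4^2$&$2^28^4/1^44^2$&$A_7^2D_5^2$\\
9&$1,3,4$&$x^9+y^3+xz^2$&$3{\cdot}9^2/1$&$9^3/1^3$&$A_8^3$\\
9&$2,3,3$&$x^3y+y^3+z^3$&$9^2/1{\cdot}3$&$9^3/1^3$&$A_8^3$\\
10&$1,3,5$&$x^{10}+xy^3+z^2$&$2{\cdot}10^2/1$&$2{\cdot}10^3/1^35$&$A_9^2D_6$\\
10&$2,3,4$&$x^5+xz^2+y^2z$&$10^2/1{\cdot}5$&$2{\cdot}10^3/1^35$&$A_9^2D_6$\\
10&$2,2,5$&$x^5+y^5+z^2$&$2{\cdot}10^3/1{\cdot}5^3$&$2^410^4/1^45^4$&$D_6^4$\\
12&$1,4,6$&$x^{12}+y^3+z^2$&$2{\cdot}3{\cdot}12^2/1{\cdot}6$&$2^23{\cdot}12^3/1^34{\cdot}6^2$&$A_{11}D_7E_6$\\
12&$2,3,6$&$x^6+y^4+z^2$&$2{\cdot}12^2/1{\cdot}4{\cdot}6$&$2^23{\cdot}12^3/1^34{\cdot}6^2$&$A_{11}D_7E_6$\\
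12&$2,4,5$&$x^6+y^3+xz^2$&$3{\cdot}12^2/1{\cdot}6^2$&$2^23{\cdot}12^3/1^34{\cdot}6^2$&$A_{11}D_7E_6$\\
13&$3,4,5^\dagger$&$x^3y+y^2z+z^2x$&$13/1$&$13^2/1^2$&$A_{12}^2$\\
14&$2,4,7$&$x^7+xy^3+z^2$&$2{\cdot}14^2/1{\cdot}7^2$&$2^314^3/1^37^3$&$D_8^3$\\
16&$3,4,8^\dagger$&$x^4y+y^4+z^2$&$2{\cdot}16/1{\cdot}4$&$2{\cdot}16^2/1^28$&$A_{15}D_9$\\
16&$4,5,6^\dagger$&$x^4+xz^2+y^2z$&$4{\cdot}16/1{\cdot}8$&$2{\cdot}16^2/1^28$&$A_{15}D_9$\\
18&$3,5,9^\dagger$&$x^6+xy^3+z^2$&$2{\cdot}18/1{\cdot}6$&$2{\cdot}3{\cdot}18^2/1^26{\cdot}9$&$A_{17}E_7$\\
18&$4,6,7^\dagger$&$x^3y+y^3+xz^2$&$3{\cdot}18/1{\cdot}9$&$2{\cdot}3{\cdot}18^2/1^26{\cdot}9$&$A_{17}E_7$\\
18&$2,6,9$&$x^9+y^3+z^2$&$2{\cdot}3{\cdot}18^2/1{\cdot}6{\cdot}9^2$&$2^33^218^3/1^36^29^3$&$D_{10}E_7^2$\\
22&$4,6,11^\dagger$&$x^4y+xy^3+z^2$&$2{\cdot}22/1{\cdot}11$&$2^222^2/1^211^2$&$D_{12}^2$\\
30&$4,10,15^\dagger$&$x^5y+y^3+z^2$&$2{\cdot}3{\cdot}30/1{\cdot}6{\cdot}15$&$2^23{\cdot}5{\cdot}30^2/1^26{\cdot}10{\cdot}15^2$&$D_{16}E_8$\\
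30&$6,8,15^\dagger$&$x^5+xy^3+z^2$&$2{\cdot}5{\cdot}30/1{\cdot}10{\cdot}15$&$2^23{\cdot}5{\cdot}30^2/1^26{\cdot}10{\cdot}15^2$&$D_{16}E_8$\\\midrule
12&$3,4,4^\dagger$&$x^4+y^3+z^3$&$4{\cdot}12/1{\cdot}3$&$\pi^2$&$12{+}3$\\
15&$3,5,6^\dagger$&$x^5+y^3+xz^2$&$3{\cdot}15/1{\cdot}5$&$\pi^2$&$15{+}5$\\
20&$4,5,10^\dagger$&$x^5+y^4+z^2$&$2{\cdot}5{\cdot}20/1{\cdot}4{\cdot}10$&$\pi^2$&$20{+}4$\\
24&$3,8,12^\dagger$&$x^8+y^3+z^2$&$2{\cdot}3{\cdot}24/1{\cdot}6{\cdot}8$&$2{\cdot}3^24{\cdot}24^2/1^26{\cdot}8^212$&$24{+}8$\\
24&$6,8,9^\dagger$&$x^4+y^3+xz^2$&$3{\cdot}4{\cdot}24/1{\cdot}8{\cdot}12$&$2{\cdot}3^24{\cdot}24^2/1^26{\cdot}8^212$&$24{+}8$\\
42&$6,14,21^\dagger$&$x^7+y^3+z^2$&$2{\cdot}3{\cdot}7{\cdot}42/1{\cdot}6{\cdot}14{\cdot}21$&$\pi^2$&$42{+}6,14,21$\\\bottomrule
\end{tabular}
\end{table}

\clearpage

%----------------------------------------------------------------
\section{Automorphisms}\label{sec:aut}
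%----------------------------------------------------------------

Here we give the data for Corollary \ref{cor:klein}. The eigenvalues of $g$ are the $\ex(t_i)$. The weights in the last three rows are $(1,1,2)$, $(1,2,3)$ and $(2,3,3)$. Conjugacy classes of $G^X$ are named as in \cite{UM,MUM}.

\begin{table}[ht]
\centering
\caption{Optimal automorphisms}\label{tab:aut}
\smallskip
\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{llrlcl}\toprule
$W$&$X$&$N$&$Nt\bmod N$&$\min_{r\text{ odd}}\|gs^r\|$&$[g']$\\\midrule
Klein cubic&$A_2^{12}$&2&$0,0,0,1,1$&$7/6$&2B\\
&&3&$0,1,1,2,2$&$7/6$&3A\\
&&5&$0,1,2,3,4$&$37/30$&5A\\
&&6&$0,1,2,4,5$&$7/6$&6C\\
&&11&$1,3,4,5,9$&$67/66$&11AB\\\midrule
Klein quartic&$A_3^8$&2&$0,1,1$&$5/8$&2C\\
&&3&$0,1,2$&$17/24$&3A\\
&&4&$0,1,3$&$5/8$&4C\\
&&7&$1,2,4$&$29/56$&7AB\\\midrule
$x^5+xz^2+y^3z$&$A_4^6$&2&$0,1,1$&$3/5$&2C\\
$x^5y+y^2z+z^2x$&$A_6^4$&3&$1,1,1$&$11/21$&3AB\\
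$x^3z+y^3+yz^2$&$A_8^3$&2&$1,0,1$&$5/9$&2B\\\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}\small

\bibitem{Adl} A. Adler, On the automorphism group of a certain hypersurface, {\em J. Algebra} 52 (1978).

\bibitem{ACH} V. Anagiannis, M. C. N. Cheng and S. M. Harrison, K3 elliptic genus and an umbral moonshine module, arXiv:1709.01952.

\bibitem{CDhalf} M. C. N. Cheng and J. F. R. Duncan, Meromorphic Jacobi forms of half-integral index and umbral moonshine modules, arXiv:1707.01336.

\bibitem{CDopt} M. C. N. Cheng and J. F. R. Duncan, Optimal mock Jacobi theta functions, {\em Adv. Math.} 372 (2020), arXiv:1605.04480.

\bibitem{UM} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, Umbral moonshine, {\em Commun. Number Theory Phys.} 8 (2014), arXiv:1204.2779.

\bibitem{MUM} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, Umbral moonshine and the Niemeier lattices, {\em Res. Math. Sci.} 1 (2014), arXiv:1307.5793.

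\bibitem{CDH1} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, Weight one Jacobi forms and umbral moonshine, {\em J. Phys. A} 51 (2018), arXiv:1703.03968.

\bibitem{CFHP} M. C. N. Cheng, F. Ferrari, S. M. Harrison and N. M. Paquette, Landau--Ginzburg orbifolds and symmetries of K3 CFTs, arXiv:1512.04942.

\bibitem{CH} M. C. N. Cheng and S. Harrison, Umbral moonshine and K3 surfaces, {\em Comm. Math. Phys.} 339 (2015), arXiv:1406.0619.

\bibitem{DMZ} A. Dabholkar, S. Murthy and D. Zagier, Quantum black holes, wall crossing, and mock modular forms, arXiv:1208.4074.

\bibitem{DGO} J. F. R. Duncan, M. J. Griffin and K. Ono, Proof of the umbral moonshine conjecture, {\em Res. Math. Sci.} 2 (2015), arXiv:1503.01472.

\bibitem{DH} J. F. R. Duncan and J. A. Harvey, The umbral moonshine module for the unique unimodular Niemeier root system, {\em Algebra Number Theory} 11 (2017), 505--535.

\bibitem{DO} J. F. R. Duncan and A. O'Desky, Super vertex algebras, meromorphic Jacobi forms and umbral moonshine, arXiv:1705.09333.

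\bibitem{Ebe1} W. Ebeling, Strange duality, mirror symmetry, and the Leech lattice, arXiv:alg-geom/9612010.

\bibitem{Ebe2} W. Ebeling, The Poincar\'e series of some special quasihomogeneous surface singularities, {\em Publ. RIMS} 39 (2003), 393--413.

\bibitem{EH} T. Eguchi and K. Hikami, $N=2$ moonshine, arXiv:1209.0610.

\bibitem{EOT} T. Eguchi, H. Ooguri and Y. Tachikawa, Notes on the K3 surface and the Mathieu group $M_{24}$, {\em Exp. Math.} 20 (2011).

\bibitem{ES} T. Eguchi and Y. Sugawara, $SL(2;\RR)/U(1)$ supercoset and elliptic genera of non-compact Calabi--Yau manifolds, {\em J. High Energy Phys.} 05 (2004).

\bibitem{Gan} T. Gannon, Much ado about Mathieu, {\em Adv. Math.} 301 (2016).

\bibitem{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, Theta blocks, arXiv:1907.00188.

\bibitem{KYY} T. Kawai, Y. Yamada and S.-K. Yang, Elliptic genera and $N=2$ superconformal field theory, {\em Nuclear Phys. B} 414 (1994).

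\bibitem{MO} J. Milnor and P. Orlik, Isolated singularities defined by weighted homogeneous polynomials, {\em Topology} 9 (1970).

\bibitem{Sai1} K. Saito, Regular system of weights and associated singularities, in {\em Complex Analytic Singularities}, Adv. Stud. Pure Math. 8 (1987).

\bibitem{Sai2} K. Saito, Duality for regular systems of weights, {\em Asian J. Math.} 2 (1998).

\bibitem{Wit} E. Witten, On the Landau--Ginzburg description of $N=2$ minimal models, {\em Internat. J. Modern Phys. A} 9 (1994).

\bibitem{Zwe} S. Zwegers, {\em Mock Theta Functions}, Ph.D. thesis, Utrecht University, 2002.

\end{thebibliography}

\end{document}
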